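\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cHom}{\mathcal{H}om}

\begin{document}

\title{Square-free polynomials and logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bath, Musta\c{t}\u{a}, and Walther
that the zero locus of an irreducible square-free polynomial has rational
singularities. We write the Poincar\'e residue in terms of logarithmic
differentials, and read off from this formula that it has no poles on a
resolution.
\end{abstract}

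\maketitle

\section{Introduction}

In \cite{BMW}, Bath, Musta\c{t}\u{a}, and Walther traced the rationality of
the singularities of various matroid hypersurfaces, established in \cite{BW},
to a single feature of their equations. Fix an algebraically closed field $\K$
of characteristic $0$, and call a nonzero polynomial over $\K$
\emph{square-free} if its degree in each variable is at most $1$. Their main
result is the following.

\begin{thm}[{\cite[Theorem~1.1]{BMW}}]\label{thm_main}
Let $f\in\K[x_1,\ldots,x_n]$ be irreducible and square-free. Then the
hypersurface $Z=V(f)\subset\A^n$ has rational singularities.
\end{thm}

Several proofs are known. The original one and that of Sarkar \cite{Sarkar} use
singularities of pairs and Inversion of Adjunction. Conca, De Stefani,
N\'u\~nez-Betancourt, and Smirnov \cite{CDNS} pass through $F$-rationality in
positive characteristic. The theorem is also a special case of a result of
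Brion on multiplicity-free subvarieties \cite{Brion1,Brion2}, whose
cohomological method was recently taken up by Larson \cite{Larson}. We compare
with these arguments in Section~\ref{section_comparison}.

The purpose of this note is to prove Theorem~\ref{thm_main} by a direct
computation with one differential form. There is no induction on the dimension,
no change of ground field, and no separate proof of normality. The only result
about singularities that we need is Kempf's classical criterion, recalled in
Section~\ref{section_review}.

Write $f=gx_n+h$, with $g\neq 0$ and $h$ independent of $x_n$. By the
criterion, it suffices to show that $dx_1\wedge\cdots\wedge dx_{n-1}/g$ has no
pole along any prime divisor $E$ on a resolution of $Z$. Suppose for the moment
that $E$ lies over a point. Then we argue as follows:
\begin{enumerate}
\item[i)] If $u\in\K[x_1,\ldots,x_{n-1}]$ is square-free of degree $<n-1$, then
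up to a scalar, $dx_1\wedge\cdots\wedge dx_{n-1}/u$ is a product of logarithmic
differentials and at least one $dx_j$. Since $x_j$ is constant on $E$, such a
product has no pole along $E$.
\item[ii)] Since $g$ and $h$ are coprime, some nonzero linear combination $u$
of them has degree $<n-1$. On $Z$ we have $h=-x_ng$, so $u$ is a multiple of
$g$ there.
\end{enumerate}
For arbitrary $E$ the proof is the same, except that a maximal set of variables
that are algebraically independent on $E$ is treated as a set of constants.

\section{Review of Kempf's criterion}\label{section_review}

Let $\pi\colon Y\to Z$ be a resolution of singularities of a variety over $\K$.
One says that $Z$ has \emph{rational singularities} if $\pi_*\cO_Y=\cO_Z$ (that
is, $Z$ is normal) and $R^i\pi_*\cO_Y=0$ for $i>0$. This does not depend on the
choice of $\pi$.

Suppose that $Z\subset\A^n$ is defined by an irreducible polynomial $f$ that
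involves $x_n$. Then $Z$ is Cohen--Macaulay and, by adjunction, its dualizing
sheaf $\omega_Z$ is free of rank $1$. A generator is the \emph{Poincar\'e
residue}, given on the open subset where $\partial f/\partial x_n\neq 0$ by
\[
\eta=\frac{dx_1\wedge\cdots\wedge dx_{n-1}}{\partial f/\partial x_n}.
\]
We identify the function fields of $Z$ and $Y$. Thus polynomials give regular
functions on $Y$, and $\eta$ is a rational form of top degree on $Y$.

The following is the hypersurface case of Kempf's criterion
\cite[p.~50]{KKMS}; see also \cite[Section~5.1]{KM} and
\cite[Proposition~3.1]{EL}. We recall the standard argument only to make it
plain that normality is part of the conclusion.

\begin{thm}\label{thm_Kempf}
If $\eta$ is regular on $Y$, then $Z$ has rational singularities.
\end{thm}

\begin{proof}
The trace map $\pi_*\omega_Y\to\omega_Z$ is a morphism of torsion-free sheaves
which is the identity at the generic point. It is therefore injective, and by
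hypothesis its image contains the generator $\eta$. Together with
Grauert--Riemenschneider vanishing ($R^i\pi_*\omega_Y=0$ for $i>0$), this gives
$R\pi_*\omega_Y\simeq\omega_Z$. By duality,
\[
R\pi_*\cO_Y\simeq R\cHom(R\pi_*\omega_Y,\omega_Z)\simeq\cO_Z.
\]
Hence the higher direct images of $\cO_Y$ vanish, and the $\cO_Z$-algebra
$\pi_*\cO_Y$, being free of rank $1$, is equal to $\cO_Z$.
\end{proof}

\section{Proof of the main result}

We need two facts from calculus. We abbreviate
$dx=dx_1\wedge\cdots\wedge dx_m$.

\begin{lem}\label{lem_identity}
Suppose that $u\in\K[x_1,\ldots,x_m]$ has degree at most $1$ in each of
$x_1,\ldots,x_s$, where $0\leq s\leq m$. Put $u_0=u$ and
$u_i=\partial u_{i-1}/\partial x_i$ for $1\leq i\leq s$. If $u_s\neq 0$, then
\[
\frac{dx}{u}=\frac{1}{u_s}\cdot\frac{du_0}{u_0}\wedge\cdots\wedge
\frac{du_{s-1}}{u_{s-1}}\wedge dx_{s+1}\wedge\cdots\wedge dx_m.
\]
\end{lem}

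\begin{proof}
Each $u_i$ is nonzero and does not involve $x_1,\ldots,x_i$. The Jacobian matrix
of $u_0,\ldots,u_{s-1}$ with respect to $x_1,\ldots,x_s$ is thus triangular,
with diagonal entries $u_1,\ldots,u_s$. Therefore
\[
du_0\wedge\cdots\wedge du_{s-1}\wedge dx_{s+1}\wedge\cdots\wedge dx_m
=u_1\cdots u_s\,dx.
\]
Now divide by $u_0\cdots u_s$.
\end{proof}

\begin{lem}\label{lem_no_pole}
Let $E$ be a prime divisor on a smooth variety $Y$, and let $\theta$ be a
regular differential form on $Y$ whose pull-back to the smooth locus of $E$ is
zero. For all nonzero rational functions $v_1,\ldots,v_s$ on $Y$, the form
$\frac{dv_1}{v_1}\wedge\cdots\wedge\frac{dv_s}{v_s}\wedge\theta$ has no pole
along $E$.
\end{lem}

\begin{proof}
We work near a general point of $E$, where $E$ is defined by a local coordinate
$t$. Each $v_i$ is a unit times a power of $t$, so $dv_i/v_i$ is a regular form
plus an integer multiple of $dt/t$. As $dt\wedge dt=0$, it is enough to see that
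$(dt/t)\wedge\theta$ is regular. The hypothesis says that
$\theta=t\alpha+dt\wedge\beta$ with $\alpha$ and $\beta$ regular, and then
$(dt/t)\wedge\theta=dt\wedge\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We may assume that $f$ involves $x_n$. Put $m=n-1$ and write $f=gx_n+h$, with
$g,h\in\K[x_1,\ldots,x_m]$ and $g\neq 0$. Since $f$ is irreducible, $g$ and $h$
are coprime. The function field of $Z$ is the rational function field
$\K(x_1,\ldots,x_m)$, with $x_n=-h/g$, and we have $\eta=dx/g$. Let $Y\to Z$ be
a resolution. By Theorem~\ref{thm_Kempf}, it suffices to show that $\eta$ has
no pole along any prime divisor $E\subset Y$.

Fix $E$, and choose a maximal subset of $\{x_1,\ldots,x_m\}$ whose restrictions
to $E$ are algebraically independent over $\K$. After renumbering, this
(possibly empty) subset is $\{x_{r+1},\ldots,x_m\}$, and $r\geq 1$ because
$\dim(E)=m-1$. No nonzero element of $R=\K[x_{r+1},\ldots,x_m]$ vanishes
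identically on $E$. From now on, we view the elements of $\K[x_1,\ldots,x_m]$ as
polynomials in $x_1,\ldots,x_r$ with coefficients in $R$.

Let $a,b\in R$ be the coefficients of $x_1\cdots x_r$ in $g$ and $h$,
respectively, and put
\[
(u,w)=
\begin{cases}
(g,\ 1) & \text{if } a=0,\\
(bg-ah,\ b+ax_n) & \text{if } a\neq 0.
\end{cases}
\]
In both cases $u=wg$ on $Z$, the polynomial $u$ has degree at most $1$ in each
of $x_1,\ldots,x_r$, and the monomial $x_1\cdots x_r$ does not occur in $u$.
Moreover, $u\neq 0$. Indeed, if $a\neq 0$ and $bg=ah$, then $g$ divides $a$ by
coprimality, which is impossible since $g$ involves $x_1$ and $a$ does not.

The total degree $s$ of $u$ in $x_1,\ldots,x_r$ therefore satisfies
$0\leq s<r$. After renumbering $x_1,\ldots,x_r$, we may assume that the
coefficient $c\in R$ of $x_1\cdots x_s$ in $u$ is nonzero.
Lemma~\ref{lem_identity} applies, with $u_s=c$, and gives
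\begin{equation}\label{eq_main}
\eta=w\,\frac{dx}{u}
=\frac{w}{c}\cdot\frac{du_0}{u_0}\wedge\cdots\wedge\frac{du_{s-1}}{u_{s-1}}
\wedge\theta,
\qquad\text{where}\quad \theta=dx_{s+1}\wedge\cdots\wedge dx_m.
\end{equation}
The function $w/c$ has no pole along $E$, as $w$ is a polynomial and
$c\in R\smallsetminus\{0\}$. Since $s<r$, the maximality of our subset implies
that $x_{s+1},\ldots,x_m$ are algebraically dependent on $E$, so $\theta$ pulls
back to zero on the smooth locus of $E$. By Lemma~\ref{lem_no_pole}, the form
$\eta$ has no pole along $E$.
\end{proof}

\begin{rmk}
For an example, take $f=x_1x_2x_3+x_1x_2+x_1x_3+x_2x_3$ and a divisor $E$ lying
over the singular point $0\in Z$. Here $g=x_1x_2+x_1+x_2$, $h=x_1x_2$, and
$r=2$. We get $u=g-h=x_1+x_2$, and \eqref{eq_main} reads
\[
\eta=(1+x_3)\,\frac{d(x_1+x_2)}{x_1+x_2}\wedge dx_2.
\]
This has no pole along $E$ because $x_2$ vanishes on $E$.
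\end{rmk}

\section{Comparison with earlier proofs}\label{section_comparison}

Each of the earlier arguments gives information beyond Theorem~\ref{thm_main},
such as bounds for discrepancies, $F$-rationality, or results in higher
codimension. We compare them here only as proofs of that theorem.

The proof in \cite{BMW} establishes in turn that $(\A^n,Z)$ is log canonical, a
lower bound for minimal log discrepancies at closed points, the normality of
$Z$, and an upper bound for its multiplicities. It relies on two forms of
Inversion of Adjunction, the Kleiman--Bertini theorem, a result of Ambro on
minimal log discrepancies, and Elkik's theorem. The coprime pair $(g,h)$ already
appears there, in the proof of normality. Sarkar \cite{Sarkar} also proves
normality first, and then combines induction on the dimension with the
Koll\'ar--Shokurov connectedness theorem, Inversion of Adjunction, and the
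rationality of klt singularities. Formula \eqref{eq_main} and Kempf's criterion
take the place of all of these steps.

The argument closest in spirit to ours is that of \cite{CDNS}. There, too,
irreducibility serves to produce a monomial that omits a variable. This monomial
is used to verify Glassbrenner's criterion for strong $F$-regularity, within an
induction on $n$ that enlarges the ground field and so needs a lemma on
geometric irreducibility. One then returns to characteristic $0$ by spreading
out and applying Smith's theorem relating $F$-rational and rational
singularities. In our proof, the omitted variable is the factor $dx_r$ in
\eqref{eq_main}, and it removes the pole directly.

The method of Brion (see \cite[Theorem~5]{Brion1} and \cite[Remark~3]{Brion2})
is global. In the form given to it by Larson \cite[Section~3]{Larson}, one takes
the closure of $Z$ in $(\PP^1)^n$ and considers a coherent sheaf that measures
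the failure of the desired property. A computation of higher direct images,
using the Leray spectral sequence, shows that this sheaf has zero push-forward
under each of the $n$ projections to $(\PP^1)^{n-1}$. A lemma on supports then
forces it to vanish. This argument is also fairly short for hypersurfaces. Ours
needs no compactification, uses a single projection, and takes place at the
generic point of one divisor. Cohomology enters only through the general
criterion of Section~\ref{section_review}.

Finally, we claim no novelty for the two lemmas. Lemma~\ref{lem_no_pole} is a
basic property of logarithmic forms. Bringing a rational form into logarithmic
shape one variable at a time, as in Lemma~\ref{lem_identity}, is a familiar
device in the study of Feynman integrals (see, for example, \cite{HMSW}), and a
similar variable-by-variable descent underlies the residually normal crossing
divisors of \cite{LMP}. What we have not seen elsewhere is their use to prove
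rationality of singularities, by means of an element $u$ of the ideal $(g,h)$
adapted to the divisor $E$.

\end{document}
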